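\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde O}
\newcommand{\Oh}{\widehat O}
\newcommand{\EK}{\textsf{AT-EK}}
\newcommand{\LCSS}{\textsf{LCSS}}
\newcommand{\ATLCSS}{\textsf{AT-LCSS}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\title{On Exact Knapsack with Small Profits:\\ A Range-Preserving Reduction to $(\min,+)$-Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knapsack reduces to $(\min,+)$-convolution, but the standard reductions create entries as large as the optimal profit, even when every item has profit one. We give a reduction that preserves the range of the values.

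Our main result is that, for every fixed $\eps>0$, the $(\min,+)$-convolution of \emph{any number} of sequences with total length $t$ and entries in $\{0,\dots,P,\infty\}$ reduces to convolutions of \emph{two} sequences with entries in the same set. The reduction is deterministic, and both its running time and the total length of the instances it creates are $O(t^{1+\eps})$.

It follows that finding the best profit for every exact weight up to $t$, among $n$ items with profits bounded by $P$, is equivalent to one convolution with entries bounded by $P$. In particular it takes deterministic time $O(n+t^{1+\eps}P)$. The same holds for any fixed number of constraints, with $t$ replaced by the number of targets. For unit profits we obtain almost-linear time for All-Targets Largest Cardinality Subset Sum, for which Bhati, Dhar, Dutta, Rajasree and W\k{e}grzycki achieved $\Ot(n+t^{3/2})$ and asked for $\Ot(n+t^{4/3})$.
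\end{abstract}

\section{Introduction}

Bellman's dynamic program~\cite{Bellman} solves both Subset Sum and $0$-$1$ Knapsack, with $n$ items and target $t$, in time $O(nt)$. The two problems have since parted ways. All subset sums up to $t$ can be listed in time $\Ot(n+t)$~\cite{Bringmann,Chan}, essentially the time of one Boolean convolution. Knapsack is instead equivalent to $(\min,+)$-convolution~\cite{CMWW,KPS}, for which a truly subquadratic algorithm was found only recently~\cite{AV}. We study the range between the two, where the weight must be hit exactly and the items carry small profits.

\begin{definition}[\textsf{All-Targets Exact Knapsack} (\EK)]
The input consists of a positive integer $t$ and $n$ items with nonnegative integer weights $a_i$ and integer profits $p_i\in[-P,P]$. For every $s\in\{0,\dots,t\}$, the task is to find the largest profit of a subset of weight exactly $s$, or to report that there is none.

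In the version with $m$ constraints, the weights lie in $\Z_{\ge0}^m$ and $s$ ranges over $\prod_{l=1}^m\{0,\dots,t_l\}$. We write $N=\prod_l(t_l+1)$ for the number of targets.
\end{definition}

With zero profits this is Subset Sum. With unit profits it is \emph{All-Targets Largest Cardinality Subset Sum} (\ATLCSS), whose single-target version is called \LCSS. Bhati, Dhar, Dutta, Rajasree and W\k{e}grzycki~\cite{BDDRW} gave randomized algorithms running in time $\Ot(n+\sqrt n\,t)$ for \LCSS\ and $\Ot(n+t^{3/2})$ for \ATLCSS. They asked whether these can be improved to $\Ot(n+t)$ and $\Ot(n+t^{4/3})$, respectively. For general $P$, the natural benchmark is the following problem.

\begin{definition}[\textsf{$P$-Bounded Convolution}]
A sequence is \emph{$P$-bounded} if its entries lie in $\{0,\dots,P\}\cup\{\infty\}$. Given two such sequences $f$ and $g$, the task is to compute $(f\oplus g)(s)=\min_x\,(f(x)+g(s-x))$ for all $s$.
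\end{definition}

For length $t$, the fast Fourier transform solves this problem in time $\Ot(tP)$, and it is easily encoded as an instance of \EK. The difficulty is the converse. The reductions of~\cite{CMWW,Chan} convolve the tables of two halves of the items. These tables have entries of order $nP$, so the assumption that profits are small is lost.

\subsection{Related work}

If a solution may have weight \emph{at most} $t$, the tables are monotone and close to concave. Bringmann and Cassis~\cite{BC} convolve two sequences that are both within $\Delta$ of convex ones in time $\Ot(t\Delta)$. Bringmann, D\"urr and Polak~\cite{BDP} solve this version of Knapsack in time $\Ot(n+t\sqrt P)$. Tables for exact weights have neither property. If items may be reused without limit, Deng, Mao and Zhong~\cite{DMZ} find minimum cardinalities for all targets in near-linear time. Their method uses that every part of an optimal solution is optimal, which fails for $0$-$1$ items.

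The closest work in technique is that of Jin and Mao~\cite{JM} and of Chen, Mao and Zhang~\cite{CMZ1}, who solve Subset Sum for one target in time almost linear in $n$ plus the largest item. See~\cite{CMZ2} for an extension to integer optimization with one right-hand side. Building on a theorem of Conlon, Fox and Pham~\cite{CFP}, they lift the items to a lattice of constant dimension, repair rounding errors with a small reserve of items, and treat the boundary using Macbeath regions. Jin and Mao also measure volume modulo the kernel of the lift. We use all of these ideas. What we add is a covering lemma for the sum of a convex body and an \emph{arbitrary} set, and an elementary construction of the lift for summands with arbitrary supports.

\subsection{Our results}

Throughout, $P\ge1$ is an integer. Our main result says that many bounded sequences are as easy to convolve as two.

\begin{theorem}\label{thm:main}
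Fix $\eps>0$. Given $P$-bounded sequences $f_1,\dots,f_n$ of total length $t$, a deterministic algorithm computes $f_1\oplus\dots\oplus f_n$ in time $O(t^{1+\eps})$, plus calls to $P$-Bounded Convolution on instances of total length $O(t^{1+\eps})$. In particular, the convolution can be computed in time $O(t^{1+\eps}P)$.
\end{theorem}

Divide and conquer with the fast Fourier transform takes time $\Ot(ntP)$, so the theorem removes the factor $n$, which can be of order $t$. It can also be read as an algorithm for exact multiple-choice knapsack, with one sequence per class of items. Our second result determines the complexity of \EK\ for every $P$, up to a factor $N^\eps$, in terms of one convolution.

\begin{theorem}\label{thm:knapsack}
Fix $\eps>0$ and $m\ge1$. A deterministic algorithm solves \EK\ with $m$ constraints in time $O(n+N^{1+\eps})$, plus calls to $P$-Bounded Convolution on instances of total length $O(N^{1+\eps})$. In particular, \EK\ can be solved in time $O(n+N^{1+\eps}P)$. An optimal subset for any one target can be recovered within the same bounds.

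Conversely, $P$-Bounded Convolution of length $t$ reduces in linear time to \EK\ with one constraint, $O(t)$ items, target $O(t)$ and the same $P$.
\end{theorem}

Thus any polynomial improvement over the fast Fourier transform for $P$-Bounded Convolution carries over to \EK, and vice versa. The case of unit profits addresses both questions of~\cite{BDDRW}.

\begin{corollary}\label{cor:lcss}
For every fixed $\eps>0$, \LCSS\ and \ATLCSS\ can be solved deterministically in time $O(n+t^{1+\eps})$. The same bound holds for Projection Subset Sum in every fixed $\ell_p$ norm.
\end{corollary}

This goes below the exponent $4/3$ asked for there. The exponent $1$ is optimal under the Strong Exponential Time Hypothesis, already for Subset Sum~\cite{ABHS}. The question of an $\Ot(n+t)$ bound is settled only up to the factor $t^\eps$, and our constants grow quickly as $\eps$ decreases.

\paragraph{Organization of the paper.}
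Section~\ref{sec:overview} outlines the proof and Section~\ref{sec:prelim} collects tools. Section~\ref{sec:convex} shows how to convolve with a sequence that has a convex model. Section~\ref{sec:many} constructs such models and proves Theorem~\ref{thm:main}. Section~\ref{sec:knapsack} proves Theorem~\ref{thm:knapsack} and Corollary~\ref{cor:lcss}. Two auxiliary lemmas are proved in Appendix~\ref{sec:deferred}.

\section{Technical Overview}\label{sec:overview}

\subsection{Finding convexity}

A convolution of many sequences need not be close to convex. For example, take $n$ items of weight $1$ and $n$ items of a weight $M\gg n$. The table has long runs of infinite entries, but it becomes convex once we write the weight as $x+My$ and index the table by $(x,y)$.

We show that such coordinates always exist for a $1/\operatorname{polylog}t$ fraction of the sequences. A local search groups these sequences into small blocks, so that every weight occurring in \emph{any} block is a difference of two sums of \emph{each} block. Each block can then act as a copy of any weight we choose. This gives enough copies to repair rounding errors in a lattice of dimension $O(1/\eps)$. The convolution $g$ of the blocks is therefore, up to a thin boundary layer, the lower envelope of the image of a convex body $K$. The convolution $f$ of the other sequences is computed recursively and treated as arbitrary.

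\subsection{Adding a convex body to an arbitrary set}

Measure values in units of $P$, and let $H$ be the lifted graph of $f$. The sum $H+K$ has volume about $tn$, but optimal pairs land in its boundary layer, of volume about $t$. As in~\cite{CL,BC}, we want to cover those pairs by rectangles whose sumsets are small in total. Covering the boundary of $K$ is not enough, because many translates of $K$ may each expose a tiny piece.

Consider a point $h\in H$ and an exposed point $x$ of $h+K$. We place a shrunken Macbeath region of $K$ at the \emph{midpoint} of $h$ and $x$. All these tiles lie in one thin shell. If two tiles intersect, joining the start of one segment to the end of the other gives a new pair whose region absorbs both. Either that region is much larger, which can happen only a few times in a row, or one of the old regions almost absorbs the other. This resembles the shortening argument of optimal transport~\cite[Chapter~8]{Villani}.

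The outcome is a cover that improves the resolution by a factor $\theta$ and reduces the total volume by a factor $\theta^{1-\eps}$. We take $\theta$ constant, so that the cover can be found by brute force, and recurse inside each rectangle. At the bottom, the sumsets have total size $t^{1+O(\eps)}$.

\section{Preliminaries}\label{sec:prelim}

We use a word RAM with $O(\log(ntP))$-bit words, and logarithms are binary. Fix $\eps\in(0,1/2)$, put $k=\lceil t^\eps\rceil$, and assume that $t$ exceeds a constant depending on $\eps$. Constants in $O(\cdot)$ may depend on $\eps$, and $\Ot(\cdot)$ also hides powers of $\log t$. The notation $\Oh(\cdot)$ additionally hides a power of $k$ whose exponent is an \emph{absolute} constant. The \emph{work} of an algorithm is its running time plus the total length of its calls to $P$-Bounded Convolution. After rescaling $\eps$, Theorem~\ref{thm:main} asks for work $\Oh(t)$.

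Sequences are indexed from $0$ and have nonnegative entries, with value $\infty$ outside their range. The \emph{support} of $f$ is the set of indices of its finite entries, and its \emph{rounded graph} is
\[
G_f=\{(s,\lceil f(s)/P\rceil): f(s)<\infty\}.
\]
A \emph{witness} for $(f\oplus g)(s)$ is an index $x$ attaining the minimum. The next lemma combines known techniques and is proved in Appendix~\ref{sec:sparse}.

\begin{lemma}[Sparse convolution]\label{lem:sparse}
Let $f,g$ be given by nonempty lists of their finite entries, with $G_f,G_g\subseteq[0,t^{O(1)}]^2$. The finite entries of $f\oplus g$, each with a witness, can be computed with work $\Oh(|G_f+G_g|)$.
\end{lemma}

For sets in $\R^D$, we write $+$ for Minkowski addition and $\lambda A$ for dilation. A \emph{convex body} is a compact convex set with nonempty interior, and it is \emph{symmetric} if $A=-A$. The dimension $D$ is always constant. We use four standard facts.
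\begin{description}
\item[(F1)] One can find an integer point in a rational polyhedron in $\R^D$, or decide that there is none, in time polynomial in the encoding length. The degree of the polynomial does not depend on $D$~\cite{Kannan}.
\item[(F2)] (Shapley--Folkman~\cite{Schneider}.) Every point of $\sum_j\conv S_j$ is a sum of points $p_j\in\conv S_j$, with $p_j\in S_j$ for all but at most $D$ indices.
\item[(F3)] If $A,A'$ are nonempty compact convex sets and $x+A\subseteq A'+A$, then $x\in A'$. (Compare support functions.)
\item[(F4)] There is an integer $\kappa=\kappa(D)$ with the following property. Given a finite set whose convex hull $C$ is a body, a linear number of arithmetic operations yields a point $o$ and a symmetric parallelepiped $B$ with $o+B\subseteq C\subseteq o+\kappa B$.
\end{description}
For (F4), pick any input point $p_0$, and let $p_j$ be an input point farthest from the affine hull of $p_0,\dots,p_{j-1}$. With origin $p_0$ and basis $(p_j-p_0)_j$, all input points have coordinates in $[-2^D,2^D]$. Let $o$ be the centroid of $p_0,\dots,p_D$, and let $B$ be the cube of radius $1/(D(D+1))$ in this basis.

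Let $\Gamma$ be a subgroup of $\Z^D$. We write $\mu(S)$ for the volume of the image of $S$ in $\R^D/\Gamma$, and $\vol S$ for ordinary volume. The function $\mu$ is monotone, translation invariant, and additive on sets that are disjoint modulo $\Gamma$. For finite $S\subseteq\Z^D$, the number of classes of $S$ modulo $\Gamma$ equals $\mu(S+[0,1)^D)$. We need a version of Kneser's inequality for parallel sets~\cite{Kneser}, proved in Appendix~\ref{sec:growth}.

\begin{lemma}[Growth]\label{lem:growth}
For a finite set $H$, a convex body $A$ and $\lambda\ge1$, we have $\mu(H+\lambda A)\le\lambda^D\mu(H+A)$.
\end{lemma}

\section{Convolution with a Convex Model}\label{sec:convex}

\begin{definition}[Convex model]\label{def:model}
Let $\tau,U,\sigma\ge1$. A \emph{$(\tau,U,\sigma)$-model} of a sequence $g$ consists of a linear map $\pi:\R^D\to\R^2$ with integer coefficients and $\pi(e_D)=(0,1)$, a convex body $K$ with $\pi(K)\subseteq[0,\tau]\times[0,U]$, a symmetric parallelepiped $E\supseteq[-1,1]^D$, and sets $Y_0,Z_0\subseteq K$, such that:
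\begin{description}
\item[(M1)] $Y_0\subseteq\Z^D$, and $\pi$ maps $Y_0$ bijectively onto $G_g$.
\item[(M2)] $Z_0$ is a translate of $\sigma E$.
\item[(M3)] If $u\in\Z^D$, $u+E\subseteq K$ and $\pi(u)=(s,c)$, then $g(s)\le(c-2)P$.
\end{description}
An algorithm is given the parameters and $\pi,Y_0,Z_0$, as rationals of $\Oh(1)$ bits. It needs no access to $K$.
\end{definition}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:model}
Suppose we are given $g$ with a $(\tau,U,\sigma)$-model of constant dimension, where $\sigma\le t$ and $\tau,U\le t^{O(1)}$. For any $f$ with $G_f\subseteq[0,\tau]\times[0,U]$, we can compute $f\oplus g$, with witnesses, with work $\Oh(\tau U/\sigma)$.
\end{theorem}

\subsection{Covering the exposed pairs}

In the next lemma, constants depend only on $D$. The use of a maximal disjoint family of Macbeath regions goes back to Ewald, Larman and Rogers~\cite{ELR}.

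\begin{lemma}[Covering]\label{lem:cover}
For $0<\delta\le1/8$ there is $L=2^{O(\sqrt{\log(1/\delta)})}$ with the following property. Let $B$ be a symmetric parallelepiped, and let $A$ be a polytope with $B\subseteq A\subseteq\kappa B$. Let $H,X\subseteq\R^D$ be finite sets such that
\begin{equation}\label{eq:exposed}
(X-H+\Gamma)\cap(1-\delta)A=\varnothing,
\end{equation}
and let $\mathcal P$ be a set of pairs $(h,x)\in H\times X$ with $x-h\in A$. Then $\mathcal P$ can be partitioned into classes, each with a symmetric convex body $Q$ satisfying $\delta B\subseteq Q\subseteq LB$, so that:
\begin{enumerate}
\item In each class, the points $x-h$ lie in a translate of $Q$, and the points $h$ can be shifted by vectors of $\Gamma$ into a translate of $Q$.
\item The sum of $\mu(Q)$ over all classes is at most $L\delta\,\mu(H+A)$.
\end{enumerate}
If $\delta$ is constant and $H$, $X$ and the vertex set of $A$ have constant size, the classes and shifts can be found with $O(1)$ arithmetic operations and calls to \textup{(F1)}.
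\end{lemma}

\begin{proof}
Let $A'=(1+\delta)A$. In this proof, a \emph{pair} is any $p=(h_p,x_p)\in(H+\Gamma)\times(X+\Gamma)$ for which $y_p=x_p-h_p$ lies in the interior of $A'$. Its Macbeath region, midpoint and \emph{tile} are
\[
M_p=\{v: y_p\pm v\in A'\},\qquad z_p=\tfrac12(h_p+x_p),\qquad T_p=z_p+\tfrac14M_p.
\]
Each $M_p$ is a symmetric convex body contained in $2\kappa B$. For $p\in\mathcal P$ it contains $\delta B$. We write $p\preceq_\alpha q$ if
\[
M_p\subseteq\alpha M_q,\qquad y_p-y_q\in\alpha M_q,\qquad h_p-h_q\in\alpha M_q+\Gamma.
\]
Note that $p\preceq_4r$ and $r\preceq_\alpha q$ imply $p\preceq_{5\alpha}q$.

\begin{claim}\label{cl:shell}
Tiles that are pairwise disjoint modulo $\Gamma$ have total measure at most $4D\delta\,\mu(H+A)$.
\end{claim}
\begin{proof}
For $v\in M_p$ we have $z_p+v/4=h_p+\frac12(y_p+v/2)=x_p-\frac12(y_p-v/2)$. Hence $T_p$ lies in both $h_p+A'/2$ and $x_p-A'/2$. If $T_p$ met $h+\frac{1-3\delta}2A$ for some $h\in H+\Gamma$, we would get $x_p-h\in(1-\delta)A$, contrary to~\eqref{eq:exposed}. So every tile lies in
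\[
\bigl(H+\Gamma+\tfrac{1+\delta}2A\bigr)\setminus\bigl(H+\Gamma+\tfrac{1-3\delta}2A\bigr).
\]
Since $\frac{1-3\delta}{1+\delta}\ge1-4\delta$, Lemma~\ref{lem:growth} bounds the measure of this shell by $(1-(1-4\delta)^D)\mu(H+A)$.
\end{proof}

\begin{claim}\label{cl:cross}
If $T_p$ meets $T_q+\Gamma$, there is a pair $r$ with $p\preceq_4r$ and $q\preceq_4r$.
\end{claim}
\begin{proof}
Shift both points of $q$ by a vector of $\Gamma$ so that the tiles meet. Then $z_p-z_q=(v+v')/4$ for some $v\in M_p$ and $v'\in M_q$. Put $r=(h_q,x_p)$, so that
\[
y_r=\tfrac12(y_p+y_q)+\tfrac14(v+v').
\]
For $u\in M_p$ and $u'\in M_q$,
\[
y_r+\tfrac14(u+u')=\tfrac12\bigl(y_p+\tfrac{v+u}2\bigr)+\tfrac12\bigl(y_q+\tfrac{v'+u'}2\bigr)\in A'.
\]
Thus $r$ is a pair and $M_p+M_q\subseteq4M_r$. Also
\[
y_r+\tfrac14(y_p-y_q)=\tfrac34\bigl(y_p+\tfrac v3\bigr)+\tfrac14(y_q+v')\in A',
\]
and the same holds with the roles of $(p,v)$ and $(q,v')$ exchanged. Hence $y_p-y_q\in4M_r$. It follows that $y_p-y_r$ and $y_q-y_r$ lie in $3M_r$. Finally, $h_q=h_r$ and $h_p-h_r=y_r-y_p$.
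\end{proof}

\begin{claim}\label{cl:reverse}
If $q\preceq_4r$ and $\vol M_r\le\beta\vol M_q$ with $\beta\ge1$, then $r\preceq_{O(\beta)}q$.
\end{claim}
\begin{proof}
Let $M=M_q/4\subseteq M_r$, and let $v\in M_r$ have norm $\alpha>0$ in the norm with unit ball $M$. For integers $0\le j\le\alpha/2$, the sets $(j/\alpha)v+M/2$ lie in $M_r$ and have disjoint interiors. Hence $(\alpha/2)8^{-D}\le\beta$, and $M_r\subseteq O(\beta)M_q$. The other two conditions now follow from $q\preceq_4r$.
\end{proof}

Set $\beta=2^{\lceil\sqrt{\log(1/\delta)}\rceil}$ and $\mathcal P_0=\mathcal P$. In round $j$, scan $\mathcal P_j$ by nonincreasing $\vol M_p$. \emph{Select} a pair if its tile is disjoint modulo $\Gamma$ from the tiles already selected in this round. If $p$ is not selected, its tile meets that of a selected $q$ with $\vol M_q\ge\vol M_p$. Let $r$ be given by Claim~\ref{cl:cross}.
\begin{itemize}
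\item If $\vol M_r\le\beta\vol M_q$, link $p$ to $q$. By Claim~\ref{cl:reverse}, $p\preceq_{O(\beta)}q$.
\item Otherwise, add $r$ to $\mathcal P_{j+1}$ and link $p$ to $r$. Then $p\preceq_4r$ and $\vol M_r>\beta\vol M_p$.
\end{itemize}
A pair in $\mathcal P_j$ satisfies $\beta^j\delta^D\le\vol M_p/\vol B\le(2\kappa)^D$. So the process ends after $\rho=O(\sqrt{\log(1/\delta)})$ rounds.

Following links from $p\in\mathcal P$ leads to a selected pair $q$ with $p\preceq_\alpha q$, where $\alpha=5^\rho\cdot O(\beta)$. The pairs of $\mathcal P$ that lead to the same $q$ form a class, with body $Q=\alpha M_q$. Then $\delta B\subseteq M_p\subseteq Q\subseteq2\alpha\kappa B$, and the first assertion holds. Lemma~\ref{lem:growth} gives $\mu(Q)\le(4\alpha)^D\mu(T_q)$. Applying Claim~\ref{cl:shell} to each round bounds the sum of $\mu(Q)$ by $(4\alpha)^D\rho\cdot4D\delta\,\mu(H+A)$, which proves the second assertion.

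For the algorithm, note that $|\mathcal P_j|\le|\mathcal P|$, that all regions are polytopes of constant complexity, and that intersection modulo $\Gamma$ is tested by (F1).
\end{proof}

\subsection{Splitting a patch}

Let $\lambda$ be a constant, fixed in the next lemma. A \emph{patch} is a triple $(H,Y,Z)$ of nonempty finite sets $H,Y\subseteq\Z^D$ and a full-dimensional parallelepiped $Z$, such that $H$ lies in a translate of $\lambda C$. Here $C=\conv(Y\cup Z)$ is the \emph{hull} of the patch. Its \emph{volume} is $\Phi=\mu(H+C)$.

\begin{lemma}[Splitting]\label{lem:split}
There are constants $\theta\in(0,1)$ and $\lambda\ge2\kappa$, depending only on $D$ and $\eps$, such that every patch $(H,Y,Z)$ has $O(1)$ \emph{children} $(H',Y',Z')$, themselves patches, with these properties.
\begin{enumerate}
\item $H'$ arises from a subset of $H$ by shifting each point by a vector of $\Gamma$, and $Y'\subseteq Y$. The hull $C'$ lies in $C$ and contains a translate of $\theta C$.
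\item The volumes of the children sum to at most $\theta^{1-\eps}\Phi$.
\item For each $(h,y)\in H\times Y$, either some child has $h\in H'+\Gamma$ and $y\in Y'$, or the pair is \emph{buried}. This means that $h+y\in h'+u+\Gamma$ for some $h'\in H$ and $u\in\Z^D$ with $u+\frac\theta4(C-C)\subseteq C$.
\end{enumerate}
The children are computed with $O(|H|+|Y|)$ arithmetic operations and $O(1)$ calls to \textup{(F1)}.
\end{lemma}

\begin{proof}
Choose a rational constant $\delta\le1/8$ so small that $(\kappa+5)^DL\delta\le(\delta/\kappa)^{1-\eps}$, with $L$ from Lemma~\ref{lem:cover}. This is possible because $L=\delta^{-o(1)}$. Put $\theta=\delta/\kappa$ and $\lambda=\max\{2L/\delta,2\kappa\}$.

\paragraph{Construction.}
Use (F4) to find $o+B\subseteq C\subseteq o+\kappa B$. Partition space into cells that are translates of $\frac\delta8B$. Two points in the same cell differ by a vector of $\frac\delta4B$. The sets $H$ and $Y$ meet $O(1)$ cells. Choose one representative of each set in each such cell, obtaining $H^*\subseteq H$ and $Y^*\subseteq Y$. Let $A=\conv((Y^*-o)\cup B)$, so that $B\subseteq A\subseteq\kappa B$ and $o+A\subseteq C$.

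For $(h,y)\in H^*\times Y^*$ put $x=h+y-o$. Discard $(h,y)$ if $x\in H^*+\Gamma+(1-\delta)A$, which we test by (F1). The remaining points $x$ satisfy~\eqref{eq:exposed} with respect to $H^*$. Apply Lemma~\ref{lem:cover} to the remaining pairs $(h,x)$.

Each class gives one child. For each representative $h$ occurring in the class, choose one shift supplied by Lemma~\ref{lem:cover} and apply it to all points of $H$ in the cell of $h$. These points form $H'$. The set $Y'$ consists of the points of $Y$ whose representatives occur in the class. Finally, pick $y'\in Y'$ and let $Z'=(1-\delta)y'+\delta(o+B)$.

\paragraph{Shape and volume.}
Let $Q$ be the body of the class. As $\delta B\subseteq Q$, each of $H'$ and $Y'$ lies in a translate of $2Q\subseteq2LB$. The set $Z'\subseteq C$ is a translate of $\delta B$, and so it contains a translate of $\theta C$. Hence the child is a patch and the first property holds.

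Moreover $Z'\subseteq y'+(\kappa+1)\delta B$, so $H'+C'$ lies in a translate of $(\kappa+5)Q$. By Lemmas~\ref{lem:growth} and~\ref{lem:cover}, the children have total volume at most $(\kappa+5)^DL\delta\,\mu(H^*+A)\le\theta^{1-\eps}\Phi$.

\paragraph{Discarded pairs.}
Suppose that $(h,y)\in H\times Y$ appears in no child. Then its pair of representatives was discarded. So there are $h'\in H^*$ and $\gamma\in\Gamma$ such that the integer point $u=h+y-h'-\gamma$ lies in $o+(1-\delta)A+\frac\delta2B$. Therefore $u+\frac\delta2B\subseteq o+A\subseteq C$. Since $\frac\theta4(C-C)\subseteq\frac\delta2B$, the pair is buried.
\end{proof}

Repeated splitting keeps the numbers short. The vertices of $Z'$ are fixed rational combinations of points of $Y$ and vertices of $Z$, so a common denominator grows by a constant factor per level. We may leave one representative in each class unshifted, and then all shifts lie in $O(1)B$. Over $O(\log t)$ levels, numbers of $\Oh(1)$ bits therefore remain of that size.

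\subsection{The convolution algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Let $\Gamma=\Z^D\cap\ker\pi$. The \emph{weight} of a point is the first coordinate of its image under $\pi$. Note that $U\ge\sigma$ by (M2).

\paragraph{Description of the algorithm.}
Apply (F4) to $C_0=\conv(Y_0\cup Z_0)$ and put $Q_0=\kappa B$. This symmetric body contains a translate of $C_0$, and hence contains $\sigma[-1,1]^D$. Also $\pi(Q_0)\subseteq[-\kappa\tau,\kappa\tau]\times[-\kappa U,\kappa U]$.

While some $z\in G_f$ is unassigned, make it a \emph{seed} and assign to it all unassigned points of $G_f$ in $z+\pi(2Q_0\cap\Z^D)$. Write each of them as $z+\pi(h)$ with $h\in2Q_0\cap\Z^D$. These points $h$ form a set $H$, and $(H,Y_0,Z_0)$ is a \emph{root} patch.

Put $\sigma_j=\theta^j\sigma$. Split all patches at depth $j$ by Lemma~\ref{lem:split} as long as $\sigma_j\ge2/\theta$. A leaf $(H,Y,Z)$ with seed $z$ describes the parts $z+\pi(H)$ of $G_f$ and $\pi(Y)$ of $G_g$. Convolve the corresponding restrictions of $f$ and $g$ by Lemma~\ref{lem:sparse}. For each index, return the smallest value found and its witness.

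\paragraph{Correctness.}
Every returned value is attained by a pair of entries. It remains to show that a buried pair is never optimal. At depth $j$, the hull $C$ lies in $K$ and contains a translate of $\sigma_jE$. If the patch is split, then $\frac\theta4(C-C)\supseteq\frac\theta2\sigma_jE\supseteq E$. So a buried pair $(h,y)$ comes with $h'$ and $u$ such that $u+E\subseteq K$. Write
\[
z+\pi(h)=(s_1,c_1),\quad\pi(y)=(s_2,c_2),\quad z+\pi(h')=(s_1',c_1'),\quad\pi(u)=(s_2',c_2').
\]
Then $s_1+s_2=s_1'+s_2'$ and $c_1+c_2=c_1'+c_2'$. By (M3),
\[
f(s_1')+g(s_2')\le(c_1'+c_2'-2)P=(c_1+c_2-2)P<f(s_1)+g(s_2).
\]
Thus every optimal pair reaches a leaf.

\paragraph{Running time.}
We first record a counting bound. Let $S\subseteq\Z^D$ have distinct weights, and let $C$ contain a translate of $\sigma'[-1,1]^D$ with $\sigma'\ge1$. The points $x+ie_D$, for $x\in S$ and integers $0\le i<\lceil\sigma'\rceil$, are distinct modulo $\Gamma$. Their unit cubes fit into a translate of $S+C$, so
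\begin{equation}\label{eq:count}
\sigma'|S|\le\mu(S+C).
\end{equation}

For different seeds, the sets $z+\pi(Q_0\cap\Z^D)$ are disjoint, and they lie in a box with $O(\tau U)$ integer points. Each has at least $\mu(Q_0/2)$ elements, because $Q_0/2\subseteq(Q_0\cap\Z^D)+[-\frac12,\frac12]^D$. A root has volume at most $\mu(3Q_0)\le6^D\mu(Q_0/2)$. Hence the roots have total volume $O(\tau U)$.

To construct the roots, first list the set $W$ of weights of points in $2Q_0\cap\Z^D$, using $O(\tau)$ calls to (F1). By~\eqref{eq:count}, $|W|\le\mu(3Q_0)/\sigma$. For each seed and each offset in $W$, there is at most one point of $G_f$ to test, again by (F1). This makes $O(\tau U/\sigma)$ calls in total.

At every depth that occurs, $\sigma_j\ge1$ and the total volume is
\[
O(\tau U\theta^{j(1-\eps)})=O(\sigma_j\cdot\tau U\sigma^{\eps-1}).
\]
By~\eqref{eq:count} and Lemma~\ref{lem:growth}, a patch at depth $j$ satisfies $\sigma_j|H|\le\Phi$ and $\sigma_j|Y|\le\mu(2C)\le2^D\Phi$. So the lists at each of the $O(\log t)$ depths have total size $O(\tau U\sigma^{\eps-1})$. This also bounds the number of patches. Finally, a leaf has $\sigma_j=O(1)$ and
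\[
|\pi(H)+\pi(Y)|=\mu(H+Y+[0,1)^D)\le\mu(H+2C)\le2^D\Phi.
\]
The sumsets at the leaves thus have total size $O(\tau U\sigma^{\eps-1})$. Since $\sigma^\eps\le k$, the work is $\Oh(\tau U/\sigma)$.
\end{proof}

\section{Convolution of Many Bounded Sequences}\label{sec:many}

We may assume that each $f_i$ has a finite entry, and we shift it so that the first one has index $0$. A sequence with only one finite entry adds a constant and can be set aside. Thus the support $W_i$ of $f_i$ contains $0$, and its \emph{width} $\max W_i$ is positive. For a set $I$ of indices, let $t_I\ge|I|$ be the sum of the widths and let $f_I=\bigoplus_{i\in I}f_i$.

\subsection{Finding interchangeable blocks}

\begin{lemma}[Blocks]\label{lem:blocks}
There is an integer $\ell=O(\log t)$ with the following property. Given $n\ge\ell^2$ sequences of width at most $\omega\le t$, we can find in time $\Ot(n\omega)$ disjoint nonempty index sets $I_1,\dots,I_r$ of size at most $\ell$, with $r\ge n/\ell^2$, such that
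\[
\mathcal A\subseteq S_j-S_j\quad\text{for all }j,\qquad\text{where }S_j=\sum_{i\in I_j}W_i\text{ and }\mathcal A=\bigcup_{j=1}^r\bigcup_{i\in I_j}W_i.
\]
\end{lemma}

\begin{proof}
We maintain a partition of the indices into \emph{bundles}, and a marked element $x_i\in W_i$ for each index. The invariant is that the $2^{|T|}$ subset sums of the marks of a bundle $T$ are distinct. Then $2^{|T|}\le|T|t+1$, so $|T|\le\ell_0$ for some integer $\ell_0=O(\log t)$. Put $\ell=2\ell_0$. Initially the bundles are singletons with nonzero marks. Say that $T$ \emph{spans} $a$ if $a$ is a difference of two subset sums of its marks.

Suppose that $T\ne T'$ are bundles of equal size, and that $T$ does not span some $a\in W_i$ with $i\in T'$. We then move $i$ to $T$ and set $x_i=a$, deleting $T'$ if it becomes empty. This preserves the invariant and increases $\sum_T|T|^2$ by two. That sum is at most $n\ell_0$, so the process stops after $O(n\log t)$ moves.

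At the end there are at least $n/\ell_0$ bundles, and at least $n/\ell_0^2\ge4$ of them have the same size. Merge these in pairs to obtain $r\ge n/\ell^2$ blocks. An element $a\in\mathcal A$ comes from some bundle $T'$ of this size. Every block contains a bundle other than $T'$, and that bundle spans $a$ because no move is possible. As all supports contain $0$, this gives $a\in S_j-S_j$.

To find moves, keep two linked lists for each size and each $a\in\{0,\dots,\omega\}$. One holds the bundles of that size that do not span $a$. The other holds those with a member $i$ such that $a\in W_i$. Inspecting two entries of each list reveals a move if one exists. After a move, we recompute the spans of the two changed bundles by dynamic programming and update the lists. Each move takes time $\Ot(\omega)$.
\end{proof}

\subsection{Constructing the model}

The coordinates below come from a maximal $k$-dissociated tuple, a device used by Tao and Vu~\cite{TV}.

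\begin{lemma}[Model]\label{lem:model}
Let $|I|=n\ge k^9$. Apply Lemma~\ref{lem:blocks} to the $\lfloor n/2\rfloor$ narrowest sequences of $I$, and let $J$ be the union of the blocks. Then $g=f_J$ has a $(t_I,\,2\ell n,\,n/k^9)$-model of dimension $O(1/\eps)$.

In time $\Oh(t_I)$ we can compute $J$, $\pi$, $Z_0$ and a vector $v(a)$ for each $a\in\mathcal A$. If $(a_i)_{i\in J}$ is any choice of indices attaining $g(s)$, the point of $Y_0$ for $s$ may be taken to be $(\sum_iv(a_i),\lceil g(s)/P\rceil)$.
\end{lemma}

\begin{proof}
The chosen sequences have width at most $2t_I/n$, so Lemma~\ref{lem:blocks} takes time $\Ot(t_I)$. Since $t$ is large, we have $\ell\le k$ and $r\ge n/k\ge k^8$. Write $g_j=f_{I_j}$. It has support $S_j$, and its finite values are at most $\ell P$.

\paragraph{The lattice.}
Call a tuple of integers \emph{$k$-dissociated} if it satisfies no nontrivial linear relation with integer coefficients in $[-k,k]$. Scan $\mathcal A$ and use (F1) to build a maximal $k$-dissociated tuple $b_1,\dots,b_d$. Any $d'$ of its members have $(k+1)^{d'}$ distinct combinations with coefficients in $\{0,\dots,k\}$, all in $[0,d'kt]$. This is impossible for $d'=\lceil1/\eps\rceil+2$, so $1\le d=O(1/\eps)$.

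For each $a\in\mathcal A$ outside the tuple, the scan finds a relation $c_0a=\sum_lc_lb_l$ with $1\le c_0\le k$ and $|c_l|\le k$. Put $v(a)=(c_1,\dots,c_d)/c_0$, and put $v(b_l)=e_l$. With $w(x)=\sum_lx_lb_l$ we have $w(v(a))=a$ and $\|v(a)\|_\infty\le k$. The vectors $v(a)$ generate a lattice $\Lambda$ with $\Z^d\subseteq\Lambda\subseteq\frac1{k!}\Z^d$, and $w$ is integral on $\Lambda$.

We describe the model over $\Lambda\times\Z$, with
\[
D=d+1,\qquad\pi(u,c)=(w(u),c),\qquad E=[-k^7,k^7]^D.
\]
Since $\Lambda\supseteq\Z^d$, the Hermite normal form gives a basis of $\Lambda$ with entries in $[0,1]$. We compute it by adding one generator at a time, on numbers of $O(k\log k)$ bits. Changing to this basis turns $\Lambda\times\Z$ into $\Z^D$ and turns $E$ into a parallelepiped containing $[-1,1]^D$, as Definition~\ref{def:model} requires. We keep the original coordinates for the rest of the proof.

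\paragraph{The body, and properties (M1) and (M2).}
Let $\rho=\ell k+1$ and define
\[
\widetilde S_j=\{(u,c)\in\Lambda\times\R:\|u\|_\infty\le\rho,\ g_j(w(u))/P\le c\le2\ell\},\qquad K=\sum_{j=1}^r\conv\widetilde S_j.
\]
Clearly $\pi(K)\subseteq[0,t_I]\times[0,2\ell n]$. A choice of indices $a_i\in W_i$ for $i\in I_j$ gives the point $(\sum_iv(a_i),\sum_if_i(a_i)/P)$ of $\widetilde S_j$. Its first part has norm at most $\ell k$, and its last coordinate can be raised by up to $\ell$ within $\widetilde S_j$. Summing over the blocks shows that the points in the statement lie in $K$. This is (M1).

Assign the directions $l=1,\dots,d$ to the blocks cyclically. For block $j$ with direction $l$, Lemma~\ref{lem:blocks} gives an $s$ with $s,s+b_l\in S_j$. Dynamic programming finds such an $s$ and a representation $s=\sum_{i\in I_j}a_i$ in time $\Ot(t_I/n)$; it suffices to use the marks from that lemma. With $u=\sum_iv(a_i)$, the set $\conv\widetilde S_j$ contains $(u+[0,1]e_l)\times[\ell,2\ell]$. The sum of these rectangles contains a cube of side $\lfloor r/d\rfloor\ge2k^7\cdot n/k^9$. This gives $Z_0$ and (M2).

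\paragraph{The reserve.}
The rest of the proof is not part of the algorithm. The group $\Lambda/\Z^d$ has order at most $(k!)^d$. It is therefore generated by $\nu\le dk^2$ vectors $v(a'_1),\dots,v(a'_\nu)$, each of order at most $k$. Put $\rho_1=2D\rho$ and $\rho_2=\rho_1+\nu k^2$. Every $x\in\Lambda$ with $\|x\|_\infty\le\rho_1$ can be written as
\[
x=\sum_i\alpha_iv(a'_i)+z,\qquad\alpha_i\in\{0,\dots,k-1\},\quad z\in\Z^d,\quad\|z\|_\infty\le\rho_2.
\]
Hence $w(x)+\rho_2\sum_lb_l$ is a subset sum of the list $\xi_1,\dots,\xi_q$ consisting of $k$ copies of each $a'_i$ and $2\rho_2$ copies of each $b_l$. Here $q=O(k^4)<r$.

For $j\le q$, Lemma~\ref{lem:blocks} gives an $s_j$ with $s_j,s_j+\xi_j\in S_j$. Choose $u_j\in\Lambda$ with $w(u_j)=s_j$ and $\|u_j\|_\infty\le\rho$. Let $u^*=\sum_{j\le q}u_j+(\rho_2,\dots,\rho_2)$. Then
\begin{equation}\label{eq:reserve}
w(u^*+x)\in S_1+\dots+S_q\qquad\text{for all }x\in\Lambda\text{ with }\|x\|_\infty\le\rho_1.
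\end{equation}

\paragraph{Property (M3).}
Write $K=K_1+K_2$, where $K_1$ is the sum over the first $q$ blocks. Let $c^*=(q+2D)\ell+2$. All coordinates of points in $K_1-(u^*,c^*)$ are $O(k^6)$, so this set lies in $E$.

Now let $(u,c)\in\Lambda\times\Z$ satisfy $(u,c)+E\subseteq K$. Then $(u-u^*,c-c^*)+K_1\subseteq K_2+K_1$, and (F3) gives $(u-u^*,c-c^*)\in K_2$. Apply (F2), and replace each of the at most $D$ exceptional summands by any point of its set $\widetilde S_j$. This yields $(u',c')\in\sum_{j>q}\widetilde S_j$ with
\[
\|u-u^*-u'\|_\infty\le\rho_1,\qquad c'\le c-c^*+2D\ell.
\]
The blocks $j>q$ attain the index $w(u')$ with value at most $c'P$. By~\eqref{eq:reserve}, the first $q$ blocks attain $w(u-u')$, necessarily with value at most $q\ell P$. Thus $g(w(u))\le(c'+q\ell)P\le(c-2)P$.
\end{proof}

\subsection{Algorithm for many sequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
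We compute $f_I$ recursively, storing the table and its witnesses at every node of the recursion tree.

\paragraph{Description of the algorithm.}
If $|I|=1$, there is nothing to do. If $1<|I|<k^9$, split $I$ into halves, recurse, and combine the results by Lemma~\ref{lem:sparse}.

Otherwise, find $J$ by Lemma~\ref{lem:model} and recursively compute $g=f_J$ and $f=f_{I\setminus J}$. Traverse the recursion tree of $J$ from the bottom up, labelling each finite entry with a vector. Entry $a$ at a leaf gets $v(a)$. An entry at an inner node gets the sum of the labels of the two entries named by its witness. At the root, the label of $s$ is $\sum_iv(a_i)$ for an optimal choice $(a_i)$, so we obtain $Y_0$. Compute $f\oplus g$ by Theorem~\ref{thm:model}.

\paragraph{Correctness.}
The finite values of $f$ are at most $|I|P$, so $G_f\subseteq[0,t_I]\times[0,2\ell|I|]$. Theorem~\ref{thm:model} therefore applies, and every node computes its table exactly.

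\paragraph{Running time.}
At a node with $|I|<k^9$, the sum of the two rounded graphs has $O(t_Ik^9)$ points, so the work is $\Oh(t_I)$. At any other node, Theorem~\ref{thm:model} needs work $\Oh(t_I\cdot2\ell k^9)=\Oh(t_I)$. Since $\Omega(|I|/\log^2t)\le|J|\le|I|/2$, the recursion has depth $O(\log^3t)$. The labelling thus also takes time $\Oh(t_I)$. At each depth the numbers $t_I$ sum to at most $t$, so the total work is $\Oh(t)$.

A call of length $x$ can be answered in time $\Ot(xP)$, by the fast Fourier transform if $P\le x$ and by brute force otherwise. Rescaling $\eps$ gives both stated bounds.
\end{proof}

\section{All-Targets Exact Knapsack}\label{sec:knapsack}

The total weight of the items may be far larger than the target, so Theorem~\ref{thm:main} does not apply directly. We first distribute the items into buckets from which few items are needed. We use Bringmann's layers~\cite{Bringmann} and Chan's deterministic halving~\cite{Chan}, and include the argument to check that it preserves the range of values. In this section, $N$ takes the role of $t$ in $\Ot$ and $\Oh$, and $m$ is constant. Let $b$ be a sufficiently large constant multiple of $\lceil\log N\rceil^5$.

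\subsection{Halving a set of items}

\begin{lemma}[Halving]\label{lem:halve}
Let $X$ be a set of $O(N)$ items whose weights lie in a box $\prod_l[0,u_l]$ with $u\le N$ integer points. Let $b\le b'=O(b)$. With work $\Oh(|X|+u)$ we can compute:
\begin{enumerate}
\item For every weight, a most profitable subset of that weight with at most $b'$ items, if one exists.
\item A partition $X=X_1\uplus X_2$ with the following property. For each $S\subseteq X$ there is $S'\subseteq X$ of the same weight and no smaller profit, with $|S'\cap X_i|\le(\frac12+\frac1{\log N})|S|+b$ for $i=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Encode weights as integers in the mixed radix $(b'u_l+1)_l$. The encoding is additive, has range $\Ot(u)$, and distinguishes different sums of at most $b'$ items. Sort the items by their codes and build a balanced binary tree over them.

For each node, each $j\le b'$ and each weight, we compute a most profitable $j$-subset of the node's items with that weight. Call these subsets \emph{canonical}. We minimize $\sum_i(P-p_i)$, so all table entries lie in $[0,2b'P]$. If the codes at a node span an interval of length $\Delta$, each of its tables is supported on an interval of length at most $b'\Delta$. The tables therefore follow from those of the children by $O(b^2)$ applications of Lemma~\ref{lem:sparse}, each with work $\Oh(\Delta+1)$. On each level, the lengths $\Delta$ sum to $\Ot(u)$. This gives the work bound, and the root gives the first output.

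There are $\Ot(|X|+u)$ canonical subsets with at most $b$ items. The method of conditional expectations~\cite[Chapter~1]{Chazelle} two-colours $X$, in time near-linear in their total size, so that each has imbalance $O(\sqrt{b\log N})$. Let $X_1,X_2$ be the colour classes.

Given $S$, consider the maximal nodes containing at most $b$ items of $S$. They partition $X$. There are $O(1+|S|\log N/b)$ of them, because each level has at most $|S|/b$ nodes containing more than $b$ items of $S$. In each maximal node, replace the items of $S$ by the canonical subset of the same size and weight. The resulting set $S'$ has imbalance $O(\sqrt{b\log N}+|S|\log^{3/2}N/\sqrt b)$, which is at most $b+|S|/\log N$.
\end{proof}

\subsection{Algorithm for All-Targets Exact Knapsack}

\begin{proof}[Proof of Theorem~\ref{thm:knapsack}]
We may assume that all $t_l\ge1$ and that $N$ is large. Discard items that exceed some $t_l$. Set aside the items of weight zero, and add those with positive profit to every solution at the end.

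\paragraph{Description of the algorithm.}
Put an item of weight $a$ into \emph{layer} $i$ if $2^{-i-1}<\max_la_l/t_l\le2^{-i}$. The weights of this layer lie in the box with sides $u_l=\lfloor2^{-i}t_l\rfloor$. If the layer is nonempty, some $u_l$ is positive. Then $i\le\log N$, and the box has at most $2^{1-i}N$ points.

A feasible subset has at most $m2^{i+1}$ items in layer $i$, and at most $2^{i+1}$ of any one weight. We keep only the $2^{i+1}$ most profitable items of each weight, which leaves at most $4N$ items in the layer.

Apply the partition of Lemma~\ref{lem:halve} recursively to depth $i$, splitting layer $i$ into $2^i$ buckets. For a suitable $b'=O(b)$, use the same lemma to compute, for each bucket $X$,
\[
f_X(s)=b'P-\max\Bigl\{\sum_{j\in S}p_j: S\subseteq X,\ |S|\le b',\ \sum_{j\in S}a_j=s\Bigr\},
\]
with value $\infty$ if there is no such subset. Over all buckets, the largest $l$-th coordinates of the supports sum to at most $t_l'=b't_l\lceil1+\log N\rceil$. Encode weights in the mixed radix $(t_l'+1)_l$, so that no carries occur. The functions $f_X$ become $2b'P$-bounded sequences of total length $\Ot(N)$. Convolve them by Theorem~\ref{thm:main} and convert the values back to profits.

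\paragraph{Correctness.}
The buckets are disjoint, so every finite value comes from a subset of the items. Conversely, take an optimal subset and apply the exchange of Lemma~\ref{lem:halve} at every split, from the top down. The weight is unchanged and the profit does not decrease. Each bucket of layer $i$ ends up with at most
\[
\Bigl(\tfrac12+\tfrac1{\log N}\Bigr)^im2^{i+1}+4b=O(b)
\]
chosen items. We take $b'$ to be such a bound, so the convolution accounts for this subset. Following the stored witnesses recovers an optimal subset for any target.

\paragraph{Running time.}
The preprocessing takes time $O(n+N)$, using linear-time selection. In layer $i$, each depth of the halving has at most $2^i$ sets with $O(N)$ items in total, and needs work $\Oh(N+2^i\cdot2^{1-i}N)=\Oh(N)$. Theorem~\ref{thm:main} takes time $\Oh(N)$ and creates $2b'P$-bounded instances of total length $\Oh(N)$. For such an instance of length $x$, the rounded graphs with respect to $P$ have a sumset of size $O(xb)$. Lemma~\ref{lem:sparse} solves it with work $\Oh(x)$. The total work is $O(n)+\Oh(N)$, and we rescale $\eps$.

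\paragraph{The converse.}
Let $f,g$ be $P$-bounded of length $t$. For each finite $f(x)$, create an item of weight $10t+x$ and profit $-f(x)$. For each finite $g(y)$, create an item of weight $13t+y$ and profit $-g(y)$. A subset with weight in $[23t,25t)$ has exactly one item of each kind. Hence the optimum for weight $23t+s$ is $-(f\oplus g)(s)$.
\end{proof}

\subsection{Largest cardinality and Projection Subset Sum}

\emph{Projection Subset Sum} asks for an integer vector closest to $(a_1,\dots,a_n)$ in the $\ell_p$ norm among those with a set of coordinates summing to $t$, together with that set. As in~\cite{BDDRW}, evaluating and comparing candidate $\ell_p$ costs counts as constant time.

\begin{proof}[Proof of Corollary~\ref{cor:lcss}]
For \LCSS\ and \ATLCSS, apply Theorem~\ref{thm:knapsack} with all profits equal to one. Bhati et al.~\cite[Section~6.1]{BDDRW} solve Projection Subset Sum with one instance of \ATLCSS\ with bound $3t$, the recovery of a largest subset for one of its targets, and $O(n+t)$ further deterministic time. Theorem~\ref{thm:knapsack} performs the first two steps in time $O(n+t^{1+\eps})$.
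\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABHS} A. Abboud, K. Bringmann, D. Hermelin, D. Shabtay. SETH-based lower bounds for Subset Sum and Bicriteria Path. \emph{ACM Trans. Algorithms} 18(1), 2022.
\bibitem{AV} J. Alman, V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
\bibitem{AN} N. Alon, M. Naor. Derandomization, witnesses for Boolean matrix multiplication and construction of perfect hash functions. \emph{Algorithmica} 16, 1996.
\bibitem{Bellman} R. Bellman. \emph{Dynamic Programming}. Princeton University Press, 1957.
\bibitem{BDDRW} D. Bhati, A. Dhar, P. Dutta, M. S. Rajasree, K. W\k{e}grzycki. On the Largest Cardinality Subset Sum. arXiv:2610.29280, 2026.
\bibitem{Bringmann} K. Bringmann. A near-linear pseudopolynomial time algorithm for Subset Sum. SODA 2017.
\bibitem{BC} K. Bringmann, A. Cassis. Faster 0-1-Knapsack via near-convex min-plus-convolution. ESA 2023.
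\bibitem{BDP} K. Bringmann, A. D\"urr, A. Polak. Even faster Knapsack via rectangular monotone min-plus convolution and balancing. ESA 2024.
\bibitem{BFN} K. Bringmann, N. Fischer, V. Nakos. Deterministic and Las Vegas algorithms for sparse nonnegative convolution. SODA 2022.
\bibitem{Chan} T. M. Chan. Derandomizing pseudopolynomial algorithms for Subset Sum. arXiv:2601.01390, 2026.
\bibitem{CL} T. M. Chan, M. Lewenstein. Clustered integer 3SUM via additive combinatorics. STOC 2015.
\bibitem{Chazelle} B. Chazelle. \emph{The Discrepancy Method}. Cambridge University Press, 2000.
\bibitem{CMZ1} L. Chen, Y. Mao, G. Zhang. Subset Sum and integer programming feasibility test in near-optimal time. arXiv:2610.12953, 2026.
\bibitem{CMZ2} L. Chen, Y. Mao, G. Zhang. Bounded integer programming in almost $N^{2d}$ time. arXiv:2610.25955, 2026.
\bibitem{CFP} D. Conlon, J. Fox, H. T. Pham. Homogeneous structures in subset sums and non-averaging sets. Preprint, 2023.
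\bibitem{CMWW} M. Cygan, M. Mucha, K. W\k{e}grzycki, M. W{\l}odarczyk. On problems equivalent to $(\min,+)$-convolution. \emph{ACM Trans. Algorithms} 15(1), 2019.
\bibitem{DMZ} M. Deng, X. Mao, Z. Zhong. On problems related to unbounded SubsetSum: a unified combinatorial approach. SODA 2023.
\bibitem{ELR} G. Ewald, D. G. Larman, C. A. Rogers. The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space. \emph{Mathematika} 17, 1970.
\bibitem{JM} C. Jin, X. Mao. Subset Sum in almost-linear time. arXiv:2610.20742, 2026.
\bibitem{Kannan} R. Kannan. Minkowski's convex body theorem and integer programming. \emph{Math. Oper. Res.} 12(3), 1987.
\bibitem{Kneser} M. Kneser. \"Uber den Rand von Parallelk\"orpern. \emph{Math. Nachr.} 5, 1951.
\bibitem{KPS} M. K\"unnemann, R. Paturi, S. Schneider. On the fine-grained complexity of one-dimensional dynamic programming. ICALP 2017.
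\bibitem{Schneider} R. Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed. Cambridge University Press, 2014.
\bibitem{TV} T. Tao, V. Vu. Inverse Littlewood--Offord theorems and the condition number of random discrete matrices. \emph{Ann. of Math.} 169, 2009.
\bibitem{Villani} C. Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.
\end{thebibliography}

\appendix
\section{Deferred Proofs}\label{sec:deferred}

\subsection{Proof of Lemma~\ref{lem:sparse}}\label{sec:sparse}

We use the theorem of Bringmann, Fischer and Nakos~\cite{BFN} that the sumset of two subsets of $\{0,\dots,V\}$ can be computed deterministically in time equal to its size times $\operatorname{polylog}V$. The hashing below follows Chan and Lewenstein~\cite{CL}, and the search for witnesses adapts Alon and Naor~\cite{AN}.

\paragraph{Values.}
Encode the points $(s,c)$ additively as integers, injectively on $G_f+G_g$, with all codes and indices below $V=t^{O(1)}$. Give a point $(s,c)\in G_f$ the \emph{remainder} $f(s)-(c-1)P\in\{1,\dots,P\}$, and likewise for $g$. Compute $\mathcal Z=G_f+G_g$ and let $M=|\mathcal Z|$. It suffices to find, for each $z\in\mathcal Z$, the smallest sum of remainders over the pairs adding up to $z$.

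For a modulus $q$, form two arrays of length $q$ holding the smallest remainder in each residue class. One $P$-bounded convolution, folded modulo $q$, gives the answer for every $z$ that is alone in its residue class within $\mathcal Z$.

Let $\mathcal Z'$ be the set of points without an answer so far. Starting from $q=1$, count the pairs of distinct points in $\mathcal Z'\times\mathcal Z$ that are congruent modulo $q$. A nonzero difference has at most $\log V$ prime factors. So multiplying $q$ by the best of the first $k\lceil\log V\rceil$ primes reduces the count by a factor of at least $k$, and we find that prime by sorting residues. After $\lceil\log_k(2M)\rceil=O(1)$ steps, the count is at most $|\mathcal Z'|/2$ and $q=\Ot(kM)$. This modulus answers half of $\mathcal Z'$. Repeating $O(\log t)$ times takes work $\Oh(M)$.

\paragraph{Witnesses.}
For a set $F$ of indices, convolving the restriction of $f$ to $F$ with $g$ tells us which outputs have a witness in $F$. Call this a \emph{test}. It suffices to use polylogarithmically many tests.

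Suppose that $n_0$ outputs still lack a witness. A phase starts with $F$ equal to the support of $f$, and repeats two steps until $F$ is empty.
\begin{enumerate}
\item For each bit position, test the indices in $F$ having that bit set. This spells out a candidate for each output, which we verify directly. Every output with exactly one witness in $F$ is now solved.
\item Delete from $F$ one residue class $F'$ modulo a prime $p\in\Pi$, where $\Pi$ consists of the first $\lceil4(1+\ln V)\log V\rceil$ primes. An unsolved output is \emph{lost} if this removes its last witnesses in $F$.
\end{enumerate}
In the second step we test all classes with $|F'|\ge|F|/(2p)$. Their ratios $|F'|/|F|$ sum to at least $|\Pi|/2$. An output that could be lost has two witnesses in $F$, so at most $\log V$ classes would lose it. Hence we can choose a class that loses at most
\[
\frac{2n_0\log V}{|\Pi|}\cdot\frac{|F'|}{|F|}
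\]
outputs. The phase has polylogarithmically many steps, and the chosen ratios sum to at most $1+\ln V$. So at most $n_0/2$ outputs are lost, and all others are solved. After $O(\log t)$ phases, every output has a witness. \qed

\subsection{Proof of Lemma~\ref{lem:growth}}\label{sec:growth}

Translate $A$ so that $0$ is an interior point, and let $\|u\|=\min\{\alpha\ge0:u\in\alpha A\}$. Assign each $z\in\R^D$ to the lexicographically first $h\in H+\Gamma$ minimizing $\|z-h\|$. Let $h+V_h$ be the set of points assigned to $h$.

The set $V_h$ is star-shaped about $0$. Indeed, let $u\in V_h$ and $0\le\alpha\le1$, and suppose that $\|h+\alpha u-h'\|\le\alpha\|u\|$ for some $h'\in H+\Gamma$. The triangle inequality gives $\|h+u-h'\|\le\|u\|$. Since $u\in V_h$, equality holds in both places and $h'$ does not precede $h$. Thus $\alpha u\in V_h$.

The assignment commutes with translation by $\Gamma$. Taking one $h$ from each class of $H$ modulo $\Gamma$, the sets $h+V_h$ therefore partition a fundamental domain, and
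\[
\mu(H+\lambda A)=\sum_h\vol(V_h\cap\lambda A).
\]
Star-shapedness gives $V_h\cap\lambda A\subseteq\lambda(V_h\cap A)$, and the lemma follows. \qed

\end{document}
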